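\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\sll}{\mathrm{sl}(2,\C)}
\newcommand{\SL}{\mathrm{SL}(2,\C)}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\wt}{wt}

\begin{document}

\title{A cyclically symmetric action of $\mathrm{sl}(2)$ on plane partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Proctor's minuscule method treats one side of a box of plane partitions
differently from the other two, so it does not see cyclic symmetry. We give a
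family of actions of $\sll$ on boxed plane partitions in which the three
sides play the same role. The generators add and remove single cubes, the Weyl
element is complementation, and for a cubical box one member of the family
commutes with rotation. The construction also works on a cylinder. It follows
that plane partitions up to rotation form a Peck poset, as do bounded cylindric
plane partitions with coprime parameters. We also obtain a trace proof of the
$q=-1$ phenomenon for the cyclic class, and a hook formula for weighted
standard fillings of a three-dimensional box.
\end{abstract}

The ten symmetry classes of plane partitions in an $a\times b\times c$ box
\cite{Stanley:symmetries} are defined by three operations: transposition,
rotation, and complementation. Two of them have a meaning in Lie theory.
Proctor \cite{Proctor:bruhat} indexed a basis of a representation of
$\mathrm{sl}(a+b,\C)$ by plane partitions, and concluded that their lattice is
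\emph{Peck}: rank-symmetric, rank-unimodal, and strongly Sperner.
Transposition and complementation act on such representations. Stembridge
\cite{Stembridge:minuscule} and Kuperberg \cite{Kuperberg:minuscule} used this
to explain some cases of Stembridge's \emph{$q=-1$ phenomenon}
\cite{Stembridge:hidden}, in which a generating function evaluated at $-1$
counts the self-complementary members of a class.

Rotation is left out, because $a$ and $b$ determine the Lie algebra while $c$
scales the highest weight. Kuperberg \cite{Kuperberg:roof} pointed out this
limitation. He reached cyclic symmetry in another way, by letting $\sll$ act on
a space that contains the vertices of a graph whose matchings are plane
partitions, and he suggested that the two methods might be combined. Here we let
$\sll$ act on the plane partitions themselves, as Proctor does, and keep the
rotation, as Kuperberg does.

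The argument applies equally to a second family. Write a plane partition as an
$a\times b$ matrix $(\pi_{i,j})$, with indices starting at $0$ and with entries
in $\{0,\ldots,c\}$ that weakly decrease along rows and columns. For integers
$s,t\ge0$, call it \emph{$(s,t)$-cylindric} if
\[
\pi_{0,j+s}\le\pi_{a-1,j}+t\qquad(0\le j<b-s).
\]
Arrays of this kind were introduced by Gessel and Krattenthaler \cite{GK}. We
will always assume that
\begin{equation}
s\ne t,\qquad \gcd(a+s,a+t)=1. \label{ecoprime}
\end{equation}
Let $|\pi|$ be the number of cubes in $\pi$, and let $H,X,Y$ be the usual basis
of $\sll$. Our main result is the following.

\begin{theorem}\label{tmain}
Let $V$ be the complex vector space whose basis consists of either all plane
partitions in an $a\times b\times c$ box, or all $(s,t)$-cylindric ones. There
is an action of $\sll$ on $V$ with these properties.
\begin{enumerate}
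\item $H\pi=(2|\pi|-abc)\pi$. The vectors $X\pi$ and $Y\pi$ are linear
combinations of the basis elements obtained from $\pi$ by adding one cube and by
removing one cube, respectively.
\item The Weyl element
$W=\left(\begin{smallmatrix}0&\mathrm i\\ \mathrm i&0\end{smallmatrix}\right)$
of $\SL$ sends each $\pi$ to a multiple of its complement. The multiplier is the
same for all self-complementary $\pi$.
\item For ordinary plane partitions with $a=b=c$, the action can be chosen to
commute with the permutation of the basis given by rotation.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cpeck}
The poset of rotation orbits of plane partitions in an $a\times a\times a$ box
is Peck. So is the lattice of $(s,t)$-cylindric plane partitions in an
$a\times b\times c$ box.
\end{corollary}

\begin{corollary}\label{cminus}
Let $\mathcal C$ be the class of all plane partitions in a box, or of the
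cyclically symmetric ones, or of the $(s,t)$-cylindric ones. Then the number of
self-complementary members of $\mathcal C$ is
$\bigl|\sum_{\pi\in\mathcal C}(-1)^{|\pi|}\bigr|$.
\end{corollary}

The matrix entries of the action are explicit products. In Section~\ref{shook}
we use them to extend the hook formula for a rectangle to a box.

The rational functions behind the construction are not new. They come from the
action of the quantum toroidal algebra and the affine Yangian of $\mathrm{gl}(1)$
on unbounded plane partitions \cite{FJMM,Tsymbaliuk,Prochazka}. Galakhov, Li, and
Yamazaki \cite{GLY} truncate such representations by giving these functions extra
zeros, and we do the same. In two dimensions, operators that add and remove a
square and generate $\sll$ are due to Kerov \cite{Okounkov}, and Petrov
\cite{Petrov} studied their deformations. What we add is that the three zeros
needed for a box produce a copy of $\sll$, together with the behavior of that
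copy under complementation, under rotation, and on a cylinder. No knowledge of
Yangians is assumed.

To the author's knowledge, Corollary~\ref{cpeck} is new. Stanley's theorem on
quotients \cite{Stanley:quotients} does not give its first half directly, since
that theorem assumes that the unweighted raising operator has the Lefschetz
property. In the one-layer case $c=1$, $t=0$, the lattices in the second half are
among those whose unimodality was studied by Lapointe and Morse \cite{LM}. The
first two cases of Corollary~\ref{cminus} are known identities. The cyclic one
follows from the product formulas of \cite{MRR,Kuperberg:perdet}, and our
contribution there is only to realize its two sides as traces of conjugate
operators. We stop short of the unified enumeration of all ten classes hoped for
in \cite{Kuperberg:roof}. We do not evaluate these traces, and we do not realize
transposition and rotation in the same representation.

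\section{Preliminaries}

\subsection{Boxes and cylinders}

Let $B=\{0,\ldots,a-1\}\times\{0,\ldots,b-1\}\times\{0,\ldots,c-1\}$ be the set
of cubes, and let $N=abc$. To treat both families at once, put
\[
\Gamma=\Z^3\quad\text{(ordinary case)},\qquad
\Gamma=\Z^3/\Z(a,-s,-t)\quad\text{(cylindric case)}.
\]
Let $e_1,e_2,e_3\in\Gamma$ be the images of the unit vectors, let $\Gamma_+$ be
the monoid that they generate, and let $\delta=e_1+e_2+e_3$. Write $x\le y$ if
$y-x\in\Gamma_+$. This is a partial order, because some homomorphism
$\Gamma\to\Z$ is positive on each $e_i$. In the cylindric case, its values can be
taken to be $s+t$, $a$, and $a$.

In the cylindric case, every element of $\Gamma$ has a unique representative
$(i,j,k)$ with $0\le i<a$, and it lies in $\Gamma_+$ exactly when $j,k\ge0$. So in
both cases $B$ is an order ideal of $\Gamma_+$. It is obtained by deleting the
elements that lie weakly above a \emph{stopper}. The stoppers are $ae_1,be_2,ce_3$
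in the ordinary case and $be_2,ce_3$ in the cylindric case. The cylindric order on
$B$ is generated by the ordinary one and the relations
$(a-1,j,k)<(0,j+s,k+t)$. Thus the basis of $V$ is the set of order ideals of $B$,
and from now on we call these plane partitions in both cases.

A cube $x\in B$ is \emph{addable} to $\pi$ if it is minimal in $B\setminus\pi$,
and \emph{removable} if it is maximal in $\pi$. We write $\pi+x$ and $\pi-x$ for
the results. The map $x\mapsto\bar x=(a-1,b-1,c-1)-x$ reverses the order on $B$,
and the \emph{complement} of $\pi$ is
$\kappa\pi=\{\bar x: x\in B\setminus\pi\}$. In the ordinary case with $a=b=c$,
\emph{rotation} is the linear map $\rho$ with $e_1\mapsto e_2\mapsto e_3\mapsto e_1$.

\subsection{Positions}

Fix a homomorphism $h:\Gamma\to\C$ whose kernel is exactly $\Z\delta$ and whose
values $h_i=h(e_i)$ are nonzero. In the ordinary case, take any nonzero $h_1,h_2$
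with $h_1/h_2\notin\Q$, and put $h_3=-h_1-h_2$. In the cylindric case, take
\[
(h_1,h_2,h_3)=(s-t,\ a+t,\ -a-s).
\]
The kernel is correct because $(a,-s,-t)\equiv(a+t,t-s,0)$ modulo $(1,1,1)$, and
the vector $(a+t,t-s)$ is primitive by~\eqref{ecoprime}. This is the only use of
coprimality. We call a coset of $\Z\delta$ a \emph{line}, so that $h$ separates
lines.

Put $\sigma=h_1h_2h_3$ and
\[
\varphi(u)=\frac{(u+h_1)(u+h_2)(u+h_3)}{(u-h_1)(u-h_2)(u-h_3)}.
\]
Since $h_1+h_2+h_3=0$, the numerator exceeds the denominator by $2\sigma$. We have
\begin{equation}
\varphi(0)=-1,\qquad \varphi(u)\varphi(-u)=1,\qquad
\varphi(u)=1+2\sigma u^{-3}+O(u^{-5}). \label{ephi}
\end{equation}
Abbreviate $\varphi(h(x)-h(y))$ to $\varphi(x,y)$. If $x$ and $y$ are
incomparable, then $\varphi(x,y)$ is finite and nonzero. For otherwise
$x-y=\pm(e_i+n\delta)$ for some $i$ and $n$, and $e_i+n\delta$ is positive if
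$n\ge0$ and negative if $n<0$.

\subsection{Facts about $\sll$}

The relations are $[H,X]=2X$, $[H,Y]=-2Y$, and $[X,Y]=H$. A finite-dimensional
representation integrates to $\SL$, and it is a direct sum of spaces $V_n$ of
binary forms of degree $n$. Conjugation by $W$ exchanges $X$ and $Y$. The element
$W$ is conjugate in $\SL$ to $\mathrm{diag}(\mathrm i,-\mathrm i)$, which acts as
$\mathrm i^H$. On the zero weight space of $V_{2j}$, the operator $XY$ acts by
$j(j+1)$ and $W$ acts by $(-1)^j$. On the lowest weight space of $V_n$, the
operator $Y^nX^n$ acts by $(n!)^2$.

A ranked poset is \emph{strongly Sperner} if, for every $k$, no union of $k$
antichains is larger than the union of the $k$ largest ranks. We will use the
following criterion.

\begin{theorem}[Proctor \cite{Proctor:sl2}]\label{tproctor}
Let $Q$ be a finite ranked poset with ranks $0,\ldots,N$. Suppose that $\sll$ acts
on the vector space with basis $Q$, that $H$ acts on rank $k$ by $2k-N$, and that
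$X$ sends each element to a linear combination of the elements that cover it. Then
$Q$ is Peck.
\end{theorem}

\section{The representation}

\subsection{A rational function for each plane partition}

Define
\[
\psi_\pi(u)=\frac{(u-ah_1)(u-bh_2)(u-ch_3)}{u}\prod_{y\in\pi}\varphi(u-h(y)).
\]
It helps to record zeros and poles in the group ring of $\Gamma$. Write its basis
as $z^x$, with $z_i=z^{e_i}$, and put
\[
\Bigl\langle\sum_x n_xz^x\Bigr\rangle=\prod_x(u-h(x))^{n_x},\qquad
\Delta=(1-z_1)(1-z_2)(1-z_3).
\]
The relation $h(\delta)=0$ gives $\langle z^y\Delta\rangle=\varphi(u-h(y))$. Hence
\begin{equation}
\psi_\pi=\Bigl\langle z_1^a+z_2^b+z_3^c-1+\Delta\sum_{y\in\pi}z^y\Bigr\rangle.
\label{edivisor}
\end{equation}

\begin{lemma}\label{lpoles}
The poles of $\psi_\pi$ in $\C$ are simple. The map $x\mapsto h(x)$ is a bijection
from the addable and removable cubes of $\pi$ to these poles.
\end{lemma}

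\begin{proof}
The set $I=\pi\cup(\Gamma\setminus\Gamma_+)$ is an order ideal of $\Gamma$. For
$S\subseteq\{1,2,3\}$ put $e_S=\sum_{i\in S}e_i$, and define
\[
m(x)=\sum_{S:\ x-e_S\in I}(-1)^{|S|}=-\sum_{S:\ x-e_S\notin I}(-1)^{|S|}.
\]
As formal sums,
\[
\sum_x m(x)z^x=\Delta\sum_{y\in\pi}z^y-\Delta\sum_{y\in\Gamma_+}z^y.
\]
The expression $\Delta\sum_{y\in\Gamma_+}z^y$ telescopes to $1$ in the ordinary
case and to $1-z_1^a$ in the cylindric case. So in both cases \eqref{edivisor}
says that
\begin{equation}
\psi_\pi(u)=\prod_{p\text{ a stopper}}(u-h(p))\ \prod_{x\in\Gamma}(u-h(x))^{m(x)}.
\label{elocal}
\end{equation}

We have $m(x)=0$ if $x\in I$, and also if $x-\delta\notin I$. So on any line, only
the first element $x$ outside $I$ can contribute to the second product. For this
$x$, the sets $S$ with $x-e_S\notin I$ form a simplicial complex that contains
$\emptyset$ but not $\{1,2,3\}$. In other words, they form a subgraph of a
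triangle, and
\[
m(x)=\#\text{vertices}-\#\text{edges}-1.
\]
This equals $-1$ for the empty graph and for the whole triangle, and it is
nonnegative for every other subgraph. The graph is empty exactly when $x$ is
minimal in $\Gamma\setminus I$. It is the whole triangle exactly when $x-\delta$ is
maximal in $I$. Therefore the poles of the second product are simple, and they
correspond bijectively to the minimal elements of $\Gamma_+\setminus\pi$ and the
maximal elements of $I$.

If $y\notin\Gamma_+$, then some $y+e_i$ is also outside $\Gamma_+$: the
representative of $y$ has a negative coordinate, and adding one of $e_2,e_3$ leaves
that coordinate alone. Thus the maximal elements of $I$ are the removable cubes.
The minimal elements of $\Gamma_+\setminus\pi$ are the addable cubes and possibly
some stoppers. The first product in \eqref{elocal} cancels the poles at stoppers.
It cancels no others. Indeed, $p-\delta\notin\Gamma_+$ for each stopper $p$, so the
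line through $p$ misses $B$.
\end{proof}

If $x$ is addable to $\pi$, define the nonzero number
\[
w(\pi,x)=-\sigma^{-1}\Res_{h(x)}\psi_\pi=\sigma^{-1}\Res_{h(x)}\psi_{\pi+x}.
\]
The two expressions agree because $\varphi(0)=-1$. If $x$ and $y$ are distinct
addable cubes, then they are incomparable, and
\begin{equation}
w(\pi+y,x)=w(\pi,x)\,\varphi(x,y). \label{ew}
\end{equation}

Now put $\gamma=ah_1+bh_2+ch_3$ and expand at infinity. The function
$\psi_\emptyset$ equals $u^2-\gamma u+\text{const}-N\sigma u^{-1}$, while
\eqref{ephi} gives
\[
\prod_{y\in\pi}\varphi(u-h(y))
=1+2\sigma|\pi|u^{-3}+6\sigma\sum_{y\in\pi}h(y)\,u^{-4}+O(u^{-5}).
\]
Reading off the coefficients of $u^{-1}$ and $u^{-2}$ in $\psi_\pi$, we obtain
\begin{align}
\sigma^{-1}\sum_x\Res_{h(x)}\psi_\pi&=2|\pi|-N, \label{esum0}\\
\sigma^{-1}\sum_x h(x)\Res_{h(x)}\psi_\pi&=6\sum_{y\in\pi}h(y)-2\gamma|\pi|.
\label{esum1}
\end{align}
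By Lemma~\ref{lpoles}, both sums run over the addable and removable cubes.

\subsection{The operators}

Let $\xi$ assign a nonzero number $\xi(\pi,x)$ to each edge $\pi\to\pi+x$ of the
lattice of plane partitions. For $x\in B$, define
\[
X_x\,\pi=\xi(\pi,x)\,(\pi+x),\qquad
Y_x\,(\pi+x)=\frac{w(\pi,x)}{\xi(\pi,x)}\,\pi
\]
whenever $x$ is addable to $\pi$, and let $X_x$ and $Y_x$ kill all other basis
vectors. Put $X=\sum_xX_x$ and $Y=\sum_xY_x$, and let $H\pi=(2|\pi|-N)\pi$.

The commutator $[X_x,Y_x]$ is diagonal. Its eigenvalue on $\pi$ is
$\sigma^{-1}\Res_{h(x)}\psi_\pi$ if $x$ is addable or removable, and $0$ otherwise.
Equation~\eqref{esum0} therefore says that $\sum_x[X_x,Y_x]=H$.

Next let $x\ne y$. Unions and intersections of order ideals are order ideals. So
each of $X_yY_x$ and $Y_xX_y$ kills every basis vector except those of the form
$\pi+x$, where $x$ and $y$ are both addable to $\pi$. They send such a vector to
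$\pi+y$ with the respective coefficients
\[
\frac{w(\pi,x)\,\xi(\pi,y)}{\xi(\pi,x)}\qquad\text{and}\qquad
\frac{w(\pi+y,x)\,\xi(\pi+x,y)}{\xi(\pi+y,x)}.
\]
By \eqref{ew}, these are equal if and only if
\begin{equation}
\frac{\xi(\pi,y)\,\xi(\pi+y,x)}{\xi(\pi,x)\,\xi(\pi+x,y)}=\varphi(x,y).
\label{ecurv}
\end{equation}
Call $\xi$ \emph{admissible} if \eqref{ecurv} always holds. As with a Kasteleyn
weighting, the condition prescribes a curvature, here on each square of the lattice.

\begin{lemma}\label{lgauge}
An admissible weighting exists. The pairs $(X,Y)$ given by any two admissible
weightings are conjugate by a diagonal matrix.
\end{lemma}

\begin{proof}
Fix a linear extension $\prec$ of $B$ and put
\begin{equation}
\xi(\pi,x)=\prod_{y\in\pi,\ x\prec y}\varphi(x,y). \label{exi}
\end{equation}
Each $y$ in the product is incomparable to $x$, so the product is finite and
nonzero. The left side of \eqref{ecurv} equals $\varphi(x,y)$ if $x\prec y$. If
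$y\prec x$, it equals $\varphi(y,x)^{-1}$, which is the same by \eqref{ephi}.

The ratio of two admissible weightings has equal products along the two sides of
every square. Any two saturated chains from $\emptyset$ to $\pi$ are connected by
moves across squares, since any two linear extensions of $\pi$ are connected by
swaps of adjacent incomparable elements. So the product of the ratio along such a
chain depends only on $\pi$. These products are the entries of the required
diagonal matrix.
\end{proof}

The relations $[H,X]=2X$ and $[H,Y]=-2Y$ are clear, and we have reached part~1 of
Theorem~\ref{tmain}:

\begin{proposition}\label{paction}
If $\xi$ is admissible, then $[X_y,Y_x]=0$ for $x\ne y$, and $H,X,Y$ define a
representation of $\sll$ on $V$.
\end{proposition}

Theorem~\ref{tproctor} now gives the cylindric half of Corollary~\ref{cpeck}.

\section{The symmetries}

Throughout this section $\xi$ is admissible.

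\subsection{Complementation}

We will identify $W$ by its effect on $X$, $Y$, and one more operator. Since
$h(\bar x)=\gamma-h(x)$, the centered position $\tilde h(x)=h(x)-\gamma/2$ changes
sign under $x\mapsto\bar x$. Define a diagonal operator by
\[
D\pi=\Bigl(\frac{\gamma N}{12}+\sum_{y\in\pi}\tilde h(y)\Bigr)\pi.
\]
The sum of $\tilde h$ over $B$ is zero, so $D$ has the same eigenvalue on $\pi$ and
on $\kappa\pi$.

\begin{lemma}\label{lD}
The Weyl element $W$ commutes with $D$. Every operator that commutes with $X$, $Y$,
and $D$ is a scalar.
\end{lemma}

\begin{proof}
We have $[Y,D]=\sum_x\tilde h(x)Y_x$, so Proposition~\ref{paction} gives
\[
[X,[Y,D]]=\sum_x\tilde h(x)[X_x,Y_x].
\]
By \eqref{esum0} and \eqref{esum1}, the eigenvalue of the right side on $\pi$ is
\[
6\sum_{y\in\pi}h(y)-2\gamma|\pi|-\frac\gamma2(2|\pi|-N)
=6\sum_{y\in\pi}\tilde h(y)+\frac{\gamma N}2.
\]
Thus $[X,[Y,D]]=6D$. In the representation $\End(V)$, the vector $D$ has weight
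zero and $XY$ acts on it by $2\cdot3$. It therefore lies in a sum of copies of
$V_4$, and it is fixed by $W$.

For the second claim, note that $(\ad D)^kX=\sum_x\tilde h(x)^kX_x$ for all
$k\ge0$. By polynomial interpolation, the algebra generated by $X$ and $D$ contains
$X_\ell=\sum_{x\in\ell\cap B}X_x$ for each line $\ell$. A line has at most one
addable cube, so every basis vector is a multiple of a vector of the form
$X_{\ell_1}\cdots X_{\ell_n}\emptyset$. An operator that commutes with $X$, $Y$,
and $D$ commutes with $H$, and so it multiplies $\emptyset$ by a scalar. It also
commutes with each $X_\ell$, so it multiplies every basis vector by that scalar.
\end{proof}

We next show that $w$ is invariant under complementation. For the full box,
\[
\Delta\sum_{y\in B}z^y=(1-z_1^a)(1-z_2^b)(1-z_3^c),
\]
and \eqref{edivisor} gives
\[
\psi_B(u)=\frac{(u-\gamma+ah_1)(u-\gamma+bh_2)(u-\gamma+ch_3)}{u-\gamma}
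=\psi_\emptyset(\gamma-u).
\]
Adding $x$ to $\pi$ removes $\bar x$ from $\kappa\pi$. Using
$\varphi(u)\varphi(-u)=1$, we get $\psi_{\kappa\pi}(u)=\psi_\pi(\gamma-u)$ for all
$\pi$ by induction. Taking residues,
\begin{equation}
w(\kappa(\pi+x),\bar x)=w(\pi,x). \label{ekappa}
\end{equation}

Regard $\kappa$ as a permutation matrix. By \eqref{ekappa}, the operators
$X'_x=\kappa Y_{\bar x}\kappa$ and $Y'_x=\kappa X_{\bar x}\kappa$ are the raising
and lowering operators of some weighting $\xi'$. They satisfy $[X'_y,Y'_x]=0$ for
$x\ne y$, so $\xi'$ is admissible. By Lemma~\ref{lgauge}, there is a product $K$ of
a diagonal matrix and $\kappa$ such that $KYK^{-1}=X$ and $KXK^{-1}=Y$. The
operator $K$ commutes with $D$. By Lemma~\ref{lD}, $W^{-1}K$ commutes with $X$,
$Y$, and $D$, and is a scalar. We conclude that
\[
W\pi=\lambda(\pi)\,\kappa\pi
\]
for some nonzero numbers $\lambda(\pi)$. The next lemma completes part~2 of
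Theorem~\ref{tmain}.

\begin{lemma}\label{lsign}
The function $\lambda$ is constant on self-complementary plane partitions.
\end{lemma}

\begin{proof}
Let $\pi\ne\pi'$ be self-complementary, and let $x$ be maximal in
$\pi\setminus\pi'$. Then $x$ is removable from $\pi$, so $\bar x$ is addable to
$\pi$. Moreover $x\not<\bar x$, because $\pi'$ contains $\bar x$ but not $x$. So
both $x$ and $\bar x$ are addable to $\mu=\pi-x$. The plane partition $\mu+\bar x$
is self-complementary and shares more cubes with $\pi'$ than $\pi$ does. By
induction, it suffices to show that $\lambda(\mu+x)=\lambda(\mu+\bar x)$.

We have $\kappa\mu=\mu+x+\bar x$. Comparing the coefficients of $\mu+x$ in
$WX\mu=YW\mu$ gives
\[
\lambda(\mu+x)=\lambda(\mu)\,
\frac{w(\mu+x,\bar x)}{\xi(\mu,x)\,\xi(\mu+x,\bar x)},
\]
and the same holds with $x$ and $\bar x$ exchanged. Applying \eqref{ecurv},
\eqref{ew}, and \eqref{ekappa} in turn,
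\[
\frac{\lambda(\mu+x)}{\lambda(\mu+\bar x)}
=\frac{w(\mu+x,\bar x)}{w(\mu+\bar x,x)}\,\varphi(x,\bar x)
=\frac{w(\mu+x,\bar x)}{w(\mu,x)}=1.\qedhere
\]
\end{proof}

Call the common value $\lambda_0$, taking $\lambda_0=1$ if there are no
self-complementary plane partitions. Since $W^4=1$, we have $|\lambda_0|=1$. Then
\[
\lambda_0\,\#\{\pi:\kappa\pi=\pi\}=\tr W=\tr\mathrm i^H
=\mathrm i^{-N}\sum_\pi(-1)^{|\pi|}.
\]
This proves the first and third cases of Corollary~\ref{cminus}.

\subsection{Rotation}

Consider ordinary plane partitions with $a=b=c$. Let $\omega$ be a primitive cube
root of unity, and take
\[
(h_1,h_2,h_3)=(1,\omega,\omega^2).
\]
Thus $h(x)$ is the point at which the cube $x$ appears in the usual picture of a
plane partition as a lozenge tiling. We have $h(\rho x)=\omega h(x)$ and
\[
\varphi(u)=\frac{u^3+1}{u^3-1},\qquad \psi_\emptyset(u)=\frac{u^3-a^3}{u}.
\]
It follows that $\varphi(\rho x,\rho y)=\varphi(x,y)$ and
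$\omega\psi_{\rho\pi}(\omega u)=\psi_\pi(u)$. The second equation gives
$w(\rho\pi,\rho x)=w(\pi,x)$. The first shows that the rotated weighting
$\xi(\rho\pi,\rho x)$ is admissible. By Lemma~\ref{lgauge}, there are numbers
$g(\pi)$, with $g(\emptyset)=1$, such that the operator $R\pi=g(\pi)\rho\pi$
commutes with $X$ and $Y$. Explicitly,
\begin{equation}
\frac{g(\pi+x)}{g(\pi)}=\frac{\xi(\rho\pi,\rho x)}{\xi(\pi,x)}. \label{eg}
\end{equation}

\begin{lemma}\label{lrho}
We have $R^3=1$, and $g(\pi)=1$ whenever $\rho\pi=\pi$.
\end{lemma}

\begin{proof}
The matrix $R^3$ is diagonal and commutes with $X$, so its entries agree at the two
ends of every edge. It fixes $\emptyset$, so it is the identity.

A nonempty cyclically symmetric plane partition is obtained from a smaller one,
$\pi$, by adding one orbit of addable cubes. If the orbit is a single cube, then
\eqref{eg} shows that $g$ does not change. Otherwise the orbit consists of three
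cubes $x,\rho x,\rho^2x$. By \eqref{eg}, $g$ is then multiplied by the ratio of the
$\xi$-weights of two paths from $\pi$. The path in the numerator adds
$\rho x,\rho^2x,x$ in that order, and the path in the denominator adds
$x,\rho x,\rho^2x$. Two applications of \eqref{ecurv} evaluate the ratio as
\[
\varphi(x,\rho x)\,\varphi(x,\rho^2x)=\varphi(x,\rho x)\,\varphi(\rho x,x)=1.
\qedhere
\]
\end{proof}

In each orbit of three plane partitions, choose one member $\pi$ and replace the
three basis vectors by $\pi$, $R\pi$, and $R^2\pi$. This is a diagonal change of
basis, so parts~1 and~2 of Theorem~\ref{tmain} persist. By Lemma~\ref{lrho}, the
matrix of $R$ is now the permutation matrix $\rho$. This proves part~3.

The subspace of $V$ fixed by $\rho$ is therefore a representation of $\sll$. It has
the orbit sums as a basis, and $X$ sends each orbit sum to a combination of those
that cover it. Here one orbit lies below another if some member of the first is
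contained in some member of the second. Theorem~\ref{tproctor} completes the proof
of Corollary~\ref{cpeck}.

Finally, $\rho$ commutes with all of $\SL$, so $\rho W$ is conjugate to
$\rho\,\mathrm i^H$. The operations $\rho$ and $\kappa$ commute and have coprime
orders, so a plane partition is fixed by $\rho\kappa$ exactly when it is fixed by
both. By Lemma~\ref{lsign},
\[
\lambda_0\,\#\{\pi:\rho\pi=\kappa\pi=\pi\}=\tr(\rho W)=\tr(\rho\,\mathrm i^H)
=\mathrm i^{-N}\sum_{\rho\pi=\pi}(-1)^{|\pi|}.
\]
This is the remaining case of Corollary~\ref{cminus}.

\begin{remark}
The $\omega$-eigenspace of $\rho$ is also a representation, with one basis vector
for each orbit of size three. So the plane partitions that are \emph{not} cyclically
symmetric have a unimodal generating function as well. Transposition acts on the
positions $h(x)$ by a reflection of the complex plane. Since a reflection is not
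holomorphic, the argument does not extend to orbits under all permutations of the
axes.
\end{remark}

\section{A hook formula for the box}\label{shook}

We return to ordinary plane partitions, with any $a,b,c$ and any permitted $h$. Let
$\prec$ be the lexicographic order on $B$. A \emph{standard filling} $T$ is a linear
extension of $B$. Give it the weight
\[
\wt(T)=\prod\varphi(x,y),
\]
where the product is over the pairs $x\prec y$ such that $y$ precedes $x$ in $T$.
Define the \emph{hook} of a cube $x=(i,j,k)$ by
\[
\eta(x)=(c-k)\,
\frac{\bigl((a-i)h_1-jh_2-kh_3\bigr)\bigl((b-j)h_2-kh_3\bigr)}
     {\bigl((b-j)h_2+(c-k)h_3\bigr)\bigl(h_1+(c-k)h_3\bigr)}.
\]

\begin{theorem}\label{thook}
The standard fillings of an $a\times b\times c$ box satisfy
\[
\sum_T\wt(T)=\frac{(abc)!}{\prod_{x\in B}\eta(x)}.
\]
\end{theorem}

\begin{proof}
Let $C$ be the left side, and use the weighting \eqref{exi}. A standard filling is a
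saturated chain from $\emptyset$ to $B$, and $\wt(T)$ is the product of $\xi$ along
it. So $X^N\emptyset=C\cdot B$. Let $M$ be the product of $w$ along the lexicographic
chain, whose $\xi$-weight is $1$. A move across a square that multiplies the product
of $\xi$ by $\varphi(x,y)$ multiplies the product of $w$ by $\varphi(x,y)^2$, by
\eqref{ew}. Hence the product of $w$ along $T$ is $M\wt(T)^2$, and
$Y^NB=MC\cdot\emptyset$. Since $\emptyset$ is a lowest weight vector of weight $-N$,
\begin{equation}
MC^2=(N!)^2. \label{esquare}
\end{equation}

To compute $M$, let $\pi$ be the set of cubes that precede $x=(i,j,k)$. It is a union
of three boxes, of sizes $i\times b\times c$, $1\times j\times c$, and
$1\times1\times k$. Summing \eqref{edivisor} over them and cancelling terms, we find
that $\psi_\pi=\langle f\rangle\langle-z^x(1-z_1)(1-z_2)\rangle$, where
\[
f=z_1^a+z_2^bz_3^c+z_1^i(1-z_3^c)(z_2^b-z_1)+z_1^iz_2^j(1-z_1)(z_3^c-z_2).
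\]
The second factor has residue $h_1h_2/h_3$ at $h(x)$. The ten monomials of $f$ fall
into five pairs. At $u=h(x)$, each pair contributes $-L(x)L(\bar x)$, raised to the
indicated exponent:
\[
\begin{array}{l|l|r}
\text{monomials}&L(i,j,k)&\text{exponent}\\ \hline
z_1^a,\ \ z_2^bz_3^c&(a-i)h_1-jh_2-kh_3&1\\
z_1^iz_2^b,\ \ z_1^{i+1}z_3^c&(b-j)h_2-kh_3&1\\
z_1^iz_2^jz_3^c,\ \ z_1^{i+1}z_2^{j+1}&(c-k)h_3&1\\
z_1^iz_2^bz_3^c,\ \ z_1^{i+1}&(b-j)h_2+(c-k)h_3&-1\\
z_1^{i+1}z_2^jz_3^c,\ \ z_1^iz_2^{j+1}&h_1+(c-k)h_3&-1
\end{array}
\]
None of these linear forms vanishes, because $\ker h=\Z\delta$. Multiplying, we get
$w(\pi,x)=\eta(x)\eta(\bar x)$, so that $M=\prod_x\eta(x)^2$. By \eqref{esquare},
$C\prod_x\eta(x)=\pm N!$. The left side is a rational function of $h_1$ and $h_3$, so
the sign does not depend on $h$.

To find the sign, put $h_1=1$ and let $h_3\to0$. Then $\eta(x)$ tends to
$(c-k)(a-i+j)>0$. For incomparable $x$ and $y$, write $h(x)-h(y)=p+rh_3$ with
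$p,r\in\Z$. The pair $(p,r)$ is none of $(0,0)$, $\pm(0,1)$, $\pm(1,0)$, $\pm(1,1)$.
The limit of $\varphi(x,y)$ is
\[
1\ \ (|p|\ge2),\qquad \frac{r-1}{r}\ \ (p=1),\qquad
\frac{r+1}{r-1}\ \ (p=0),\qquad \frac{r}{r+1}\ \ (p=-1),
\]
and it is positive in each case. So $C$ has a positive limit, and the sign is $+$.
\end{proof}

\begin{remark}
If $c=1$, then every incomparable pair has $|p|\ge2$. In the limit just taken, all
weights become $1$, and Theorem~\ref{thook} reduces to the classical hook formula for
an $a\times b$ rectangle.
\end{remark}

\end{document}
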